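# Kernel Estimators under Moderate Deviations from a Unit Root: A Short Proof by Forecasting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duffy (2020) obtained the limits of kernel density estimators for stationary, mildly integrated and local-to-unity autoregressions. We give a short, self-contained proof of his theorem that treats the three cases together. Each summand is replaced by its forecast from a small fraction of the sample earlier. One second-moment bound controls the error uniformly in the autoregressive root, and a local limit theorem evaluates the forecast. The kernel need only be integrable. We also recover the application to the size of the nonparametric $t$ test.

*JEL codes*: C14; C22

*Keywords*: density estimation; local time; mild integration; predictive regression; uniform inference.

## 1 Introduction

Consider the model
$$
y_t=m(x_{t-1})+u_t,\qquad x_t=\rho x_{t-1}+v_t,
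$$
where $v_t$ is a short-memory linear process and $\rho$ may be at or near unity. Kasparis, Andreou and Phillips (2015) proposed kernel-based tests for this model that use normal critical values whatever the persistence of $x_t$. To justify such tests uniformly in $\rho$, one needs the limit of
$$
\frac{d_n}{nh_n}\sum_{t=1}^{\lfloor nr\rfloor}f\Big(\frac{x_t-d_na}{h_n}\Big),\qquad d_n^2:=\operatorname{var}(x_n),\tag{1.1}
$$
along drifting sequences $\rho=\rho_n$. This is the content of the main theorem of Duffy (2020, Thm 3.2). Depending on $\{\rho_n\}$, the limit involves a stationary density, the normal density or a local time.

Duffy's proof has three branches. The stationary case rests on Wu, Huang and Huang (2010), and the local-to-unity case on Wang and Phillips (2009a,b). For mildly integrated processes, he extends the general theorem of Wang and Phillips (2009a), and verifies its conditions by a law of large numbers and a series of coefficient and density estimates. That general theorem follows Jeganathan (2004) in comparing (1.1) with a version smoothed by an auxiliary Gaussian kernel. Duffy and Kasparis (2021) later covered a wider class of weakly nonstationary processes, under high-level conditions that again include a law of large numbers and that exclude the local-to-unity case.

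We instead let the process do the smoothing, by conditioning each summand of (1.1) on the information available $\eta n$ periods earlier. The forecast errors are orthogonal beyond lag $\eta n$, and at shorter lags a crude density bound suffices. The forecast itself is asymptotically a fixed continuous function of the forecast of $x_t/d_n$. The latter tends to zero, except in the local-to-unity case, where it converges to a lagged diffusion.

The proof thus consists of two elementary lemmas, one second-moment calculation, and the identification of the limit. It invokes no existing limit theorem for kernel functionals, and needs no separate law of large numbers.

The ingredients have precedents. Centring at a lagged conditional expectation is the usual device in laws of large numbers for mixingales (Andrews, 1988). Martingale decompositions of kernel sums appear in Wu and Mielniczuk (2002) and Duffy (2016). Bounding cross moments by conditional densities is central to Wang and Phillips (2009a). Our contribution is to combine these at a lag proportional to $n$, where one estimate serves for every $\rho$.

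Section 2 sets out the model and the testing application, which is proved in Appendix A. Section 3 states the density theorem. Its complete proof is in Appendix B, which can be read without Appendix A.

*Notation.* Limits are as $n\to\infty$ unless indicated otherwise. Weak convergence is written $\rightsquigarrow$, and finite-dimensional convergence $\rightsquigarrow_{\rm fdd}$. The $L^p$ norm of a function or random variable is $\|\cdot\|_p$. We put $f_h(x):=h^{-1}f(x/h)$, and write $\varphi$ for the standard normal density. Constants $C$ may change from line to line, and never depend on $n$ or $\rho$.

## 2 Nonparametric predictive regression

### 2.1 Data generating process

The density theorem requires only the following part of Duffy's assumptions.

**Assumption DGP.**

1. $\{\varepsilon_t\}_{t\in\mathbb Z}$ is i.i.d., with mean zero, unit variance and an integrable characteristic function $\psi$.
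2. $x_0=0$ and $x_t=\rho x_{t-1}+v_t$, where $\rho\in\mathrm P:=[-1+\delta,1]$ for some $\delta\in(0,1]$, and $v_t=\sum_{l\ge0}\phi_l\varepsilon_{t-l}$. The coefficients satisfy $\phi_0\ne0$, $\Phi:=\sum_l|\phi_l|<\infty$ and $\phi:=\sum_l\phi_l\neq0$.

Let $\mathcal F_t:=\sigma(\varepsilon_s,s\le t)$ and $\mathbb E_t:=\mathbb E[\,\cdot\mid\mathcal F_t]$. A sequence $\{\rho_n\}\subset\mathrm P$ is called

- *stationary* if $\rho_n\to\rho<1$;
- *mildly integrated* if $\rho_n\to1$ and $n(1-\rho_n)\to\infty$;
- *local to unity* if $n(\rho_n-1)\to c\in(-\infty,0]$.

### 2.2 Estimation and inference

Fix $x\in\mathbb R$ and put $K_t:=K((x_t-x)/h_n)$. Let $\hat m_n$ and $\hat\sigma_u^2$ be the mean and variance of $\{y_{t+1}\}_{t=1}^n$ under the weights $K_t/\sum_sK_s$. The $t$ statistic for $H_0:m(x)=\theta$ is
$$
\hat t_n:=\frac{(\sum_{t=1}^nK_t)^{1/2}(\hat m_n-\theta)}{\hat\sigma_u(\int K^2)^{1/2}}.
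$$
The next assumption is used only for the test.

**Assumption T.**

1. $m$ is Lipschitz, and the continuous density of $\varepsilon_0$ is everywhere positive.
2. $\{(\varepsilon_t,u_t)\}$ is a martingale difference sequence for a filtration $\{\mathcal G_t\}$, and its law does not depend on $\rho$. Almost surely, $\mathbb E[\varepsilon_t^2\mid\mathcal G_{t-1}]=1$, $\mathbb E[u_t^2\mid\mathcal G_{t-1}]=\sigma_u^2>0$ and $\sup_t\mathbb E[u_t^4\mid\mathcal G_{t-1}]<\infty$.
3. $K$ is a bounded probability density with $\int u^2K(u)\,du<\infty$. The bandwidth satisfies $n^{1/2}h_n\to\infty$ and $nh_n^3\to0$.

*Remark 2.1.* Two of these conditions are not listed by Duffy (2020), although his proof for the test uses both. The martingale conditions on $\varepsilon_t$ enter when he verifies Assumption 1 of Wang (2014). The second moment of $K$ enters when he bounds $B_{n,3}$ in the proof of his Lemma A.3. Neither plays any part in the density theorem.

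### 2.3 Asymptotic validity of the $t$ test

**Proposition 2.1.** *Suppose DGP, T and $H_0$ hold. Then $\hat t_n\rightsquigarrow N[0,1]$ along every $\{\rho_n\}\subset\mathrm P$. Hence, with $z_{1-\alpha/2}$ the standard normal quantile,*
$$
\sup_{\rho\in\mathrm P}\big|\mathbb P_\rho\{|\hat t_n|\ge z_{1-\alpha/2}\}-\alpha\big|\to0 .
$$

The main step is to find the limits of $\sum K_t$ and $\sum K_t^2$, to which we now turn.

## 3 Density estimation

### 3.1 A uniform approximation

Write $X_t:=x_t/d_n$, suppressing the dependence on $n$. The following bound takes the place of the general framework in Duffy (2020, Sec. 3.1).

**Proposition 3.1.** *Under DGP, for all $\rho\in\mathrm P$, $g\in L^1\cap L^2$, $1\le q\le n$ and $0\le k\le n$,*
$$
\mathbb E\bigg|\frac1n\sum_{t=1}^kg(X_t)-\frac1n\sum_{t=q+1}^k\mathbb E_{t-q}\,g(X_t)\bigg|^2\le C\bigg(\frac{\|g\|_2^2}{n}+\Big(\frac qn\Big)^{1/2}\|g\|_1^2\bigg).
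$$

*Remark 3.1.* The reason is that, for every $\rho\in\mathrm P$, the $j$-step conditional density of $X_t$ is at most $C(n/j)^{1/2}$, just as for a random walk. This is far from sharp when $x_t$ is stationary or mildly integrated. But it is sufficient, so the rate at which $\rho_n$ approaches unity can be ignored.

### 3.2 The limit theorem

For $\rho<1$, let $\nu_\rho$ and $\sigma_\rho^2$ be the continuous density and the variance of $\sum_{k\ge0}\rho^kv_{-k}$. By Donsker's theorem,
$$
W_n(r):=\operatorname{sgn}(\phi)\,n^{-1/2}\sum_{t=1}^{\lfloor nr\rfloor}\varepsilon_t\rightsquigarrow W(r),
$$
a standard Brownian motion on $[0,1]$. Define
$$
J_c(r):=\kappa^{-1}\int_0^re^{c(r-s)}\,dW(s),\qquad\kappa^2:=\int_0^1e^{2cs}\,ds .
$$
By Girsanov's theorem, the law of $\kappa J_c$ is equivalent to Wiener measure. So, like Brownian motion, $J_c$ has a local time $\mathcal L_c(r,a)$ that is almost surely jointly continuous and compactly supported, with $\mathcal L_c(1,0)>0$. It satisfies the occupation formula $\int_0^rg(J_c(s))\,ds=\int g(y)\mathcal L_c(r,y)\,dy$. Put
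$$
\mu(r,a):=\begin{cases}r\sigma_\rho\nu_\rho(\sigma_\rho a)&\text{if }\{\rho_n\}\text{ is stationary},\\ r\varphi(a)&\text{if }\{\rho_n\}\text{ is mildly integrated},\\ \mathcal L_c(r,a)&\text{if }\{\rho_n\}\text{ is local to unity}.\end{cases}
$$

**Theorem 3.1.** *Suppose DGP holds with $\rho=\rho_n$, where $\{\rho_n\}$ belongs to one of the three classes. Let $f\in L^1$, $h_n=o(d_n)$ and $nh_n/d_n\to\infty$. Then*
$$
L_n(r,a):=\frac{d_n}n\sum_{t=1}^{\lfloor nr\rfloor}f_{h_n}(x_t-d_na)\rightsquigarrow_{\rm fdd}\mu(r,a)\int f
$$
*over $(r,a)\in[0,1]\times\mathbb R$. This holds jointly with $W_n\rightsquigarrow W$, and remains true if each $a$ on the left is replaced by a sequence $a_n\to a$.*

*Remark 3.2.* This contains Theorem 3.2 of Duffy (2020). That theorem also assumes that $f\in L^2$, and that $\varepsilon_0$ has a positive Lipschitz density.

## 4 Conclusion

A kernel functional of an autoregression is well approximated by its forecast at a horizon that is a small fraction of the sample, uniformly in the root. The three regimes differ only in the limiting distributions of the forecast of the regressor and of its error. Stationary and nonstationary regressors therefore need no separate theories for this problem.

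## Appendix A. Proof of Proposition 2.1

We use the martingale central limit theorem in the following form (Hall and Heyde, 1980, Cor. 3.1). If a martingale difference array satisfies the conditional Lindeberg condition, and its total conditional variance tends in probability to a constant $v$, then its row sums converge weakly to $N[0,v]$.

The next lemma is of the type proved by Wang (2014). We derive it by the familiar device of padding a martingale until its conditional variance is constant.

**Lemma A.1.** *Suppose T2 holds. Let $\xi_t=\xi_{n,t}$ be $\mathcal G_t$-measurable, with $\max_{t\le n}|\xi_t|$ bounded by a deterministic null sequence and $\sum_{t\le n}|\xi_t|=o_p(n^{1/2})$. Put $M_n:=\sum_{t\le n}\xi_tu_{t+1}$ and $V_n:=\sigma_u^2\sum_{t\le n}\xi_t^2$. If $(V_n,W_n)\rightsquigarrow(V,W)$, where $V>0$ is a measurable function of $W$, then $M_n/V_n^{1/2}\rightsquigarrow N[0,1]$.*

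*Proof.* Fix $R>0$. Define $M_n'$ and $V_n'$ by replacing $\xi_t$ with $\xi_t\mathbf 1\{\sigma_u^2\sum_{s\le t}\xi_s^2\le R\}$. Then $V_n'\le R$, $V_n'=V_n\wedge R+o(1)$ and $\mathbb EM_n'^2\le R$. Let $\zeta_j$ be i.i.d. $N[0,1]$, independent of everything else, and put
$$
\bar M_n:=M_n'+(R-V_n')^{1/2}n^{-1/2}\sum_{j=1}^n\zeta_j .
$$
For $\lambda\in\mathbb R$ and a step function $g$, the variable $\lambda\bar M_n+n^{-1/2}\sum_{t\le n}g(t/n)\varepsilon_t$ is a martingale row sum, with the $\zeta_j$ terms placed last. Its conditional variance is $\lambda^2R+\int_0^1g^2+o_p(1)$, because the cross term is $O(n^{-1/2}\sum|\xi_t|)$. The Lindeberg condition holds for the $u_t$ terms by the fourth-moment bound. It holds for the other terms because the $\varepsilon_t$, and likewise the $\zeta_j$, are identically distributed. Hence $\bar M_n$ is asymptotically $N[0,R]$ and independent of $W$.

By tightness, every subsequence has a further subsequence along which $(M_n',V_n',W_n)\rightsquigarrow(M',V\wedge R,W)$ for some $M'$. Since $V$ is a function of $W$, the previous paragraph gives
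$$
\mathbb E[e^{i\lambda M'}\mid W]\,e^{-\lambda^2(R-V\wedge R)/2}=e^{-\lambda^2R/2}.
$$
Thus $M'$ is $N[0,V\wedge R]$ given $W$, and so $M_n'/V_n'^{1/2}\rightsquigarrow N[0,1]$. Finally, $(M_n',V_n')=(M_n,V_n)$ on $\{V_n\le R\}$. Let $R\to\infty$. ∎

*Proof of Proposition 2.1.* Every subsequence of $\{\rho_n\}$ has a further subsequence belonging to one of the three classes, and all our arguments apply along subsequences. We may therefore suppose that $\{\rho_n\}$ belongs to one of them.

Put $N_n:=nh_n/d_n$. As $|\phi_0|\le d_n\le\Phi n^{1/2}$ (Appendix B.1), we have $N_n\to\infty$, $N_n=o(n)$ and $h_n^2N_n\to0$. Theorem 3.1 with $a_n=x/d_n$ gives, for each $f\in L^1$,
$$
N_n^{-1}\sum_{t=1}^nf\Big(\frac{x_t-x}{h_n}\Big)\rightsquigarrow\Lambda\int f\tag{A.1}
$$
jointly with $W_n$, where $\Lambda$ is $\sigma_\rho\nu_\rho(x)$, $\varphi(0)$ or $\mathcal L_c(1,0)$. In each case $\Lambda>0$ almost surely. For $\nu_\rho$ this follows from T1, since $\nu_\rho$ is a convolution with the density of $\phi_0\varepsilon_0$.

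Lemma A.1 now applies with $\xi_t=N_n^{-1/2}K_t$. Taking $f=K^2-K\int K^2$ in (A.1) shows that $\sum K_t^2/\sum K_t\to\int K^2$ in probability. Therefore
$$
\frac{\sum K_tu_{t+1}}{\sigma_u(\int K^2\sum K_t)^{1/2}}\rightsquigarrow N[0,1].\tag{A.2}
$$

Let $\Delta_t:=m(x_t)-m(x)$, so that $y_{t+1}-\theta=u_{t+1}+\Delta_t$. By T1 and (A.1), $\sum K_t|\Delta_t|^j=O_p(h_n^jN_n)$ for $j=1,2$. The case $j=1$ shows that the bias contributes $O_p(h_nN_n^{1/2})=o_p(1)$ to (A.2). The case $j=2$ and the triangle inequality show that $\hat\sigma_u$ is within $O_p(h_n)$ of the weighted standard deviation of $\{u_{t+1}\}$.

The martingales $\sum K_tu_{t+1}$ and $\sum K_t(u_{t+1}^2-\sigma_u^2)$ have conditional variances $O_p(N_n)$, and so are $O_p(N_n^{1/2})$. Hence $\hat\sigma_u\to\sigma_u$ in probability, and $\hat t_n\rightsquigarrow N[0,1]$. The uniform statement follows because $\{\rho_n\}$ was arbitrary. ∎

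## Appendix B. Proofs of Proposition 3.1 and Theorem 3.1

### B.1 Preliminaries

The first lemma plays the role of Lemma C.4 in Duffy (2020). Its proof borrows the exponents used by Ball (1986) to bound sections of the cube.

**Lemma B.1.** *Let $Z,Z_1,Z_2,\dots$ be nonzero finite linear combinations of the $\varepsilon_t$.*

(i) *$Z$ has a continuous density, bounded by $C/\|Z\|_2$.*

(ii) *If $Z_n$ converges weakly and $\liminf\|Z_n\|_2>0$, then the limit has a bounded, uniformly continuous density $p$, and the densities of $Z_n$ converge uniformly to $p$.*

*Proof.* We have $|\psi(u)|=1-u^2/2+o(u^2)$ near zero. Since $\varepsilon_0$ has a density, $|\psi(u)|<1$ for $u\ne0$, and $\psi$ vanishes at infinity. So $|\psi(u)|\le e^{-\gamma(u^2\wedge1)}$ for some $\gamma>0$. For $0<|\theta|\le1$, splitting the integral at $|\theta\lambda|=1$ gives
$$
\int_{|\lambda|>A}|\psi(\theta\lambda)|^{1/\theta^2}d\lambda\le\int_{|\lambda|>A}e^{-\gamma\lambda^2}d\lambda+\frac{e^{\gamma-\gamma/\theta^2}}{|\theta|}\int_{|u|>|\theta|A}|\psi(u)|\,du .
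$$
Let $G(A)$ be the supremum of the right side over $\theta$. The factor before the last integral is bounded, and vanishes as $\theta\to0$. Hence $G(0)<\infty$. Treating $|\theta|\le A^{-1/2}$ and $|\theta|>A^{-1/2}$ separately shows that $G(A)\to0$ as $A\to\infty$.

Write $Z/\|Z\|_2=\sum\theta_k\varepsilon_k$, retaining only nonzero $\theta_k$, so that $\sum\theta_k^2=1$. By the weighted arithmetic–geometric mean inequality,
$$
\int_{|\lambda|>A}\prod_k|\psi(\theta_k\lambda)|\,d\lambda\le\sum_k\theta_k^2\int_{|\lambda|>A}|\psi(\theta_k\lambda)|^{1/\theta_k^2}d\lambda\le G(A).
$$
Fourier inversion with $A=0$ gives (i). In (ii), the characteristic functions converge pointwise and have uniformly small tail integrals. They therefore converge in $L^1$, and inversion applies again. ∎

Next, define
$$
z_{t,l}:=\sum_{k=0}^{t-1}\rho^k\varepsilon_{t-k-l},\qquad z_t:=z_{t,0},\qquad w_t^2:=\sum_{k=0}^{t-1}\rho^{2k}=\|z_{t,l}\|_2^2,
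$$
so that $x_t=\sum_l\phi_lz_{t,l}$. Let $d_t:=\|x_t\|_2$. For $1\le j\le t$, the $j$-step forecast error is
$$
x_t-\mathbb E_{t-j}x_t=\sum_{k=0}^{j-1}\beta_k\varepsilon_{t-k},\qquad\beta_k:=\sum_{l=0}^k\rho^{k-l}\phi_l,\qquad|\beta_k|\le\Phi.\tag{B.1}
$$
It is independent of $\mathcal F_{t-j}$, and its law does not depend on $t$. Its standard deviation $\varsigma_j$ is at least $|\beta_0|=|\phi_0|$.

The second lemma is a mean-square form of the Beveridge–Nelson approximation (cf. Phillips and Solo, 1992). It involves the nondecreasing function
$$
\omega(w):=\sum_{l\ge0}|\phi_l|\min\{2w,(2l)^{1/2}\},
$$
which is $o(w)$ as $w\to\infty$, by dominated convergence.

**Lemma B.2.**

(i) *For $\rho\in[0,1]$, each of $\|x_t-\phi z_t\|_2$, $\big|d_t-|\phi|w_t\big|$ and $\big|\varsigma_t-|\phi|w_t\big|$ is at most $\omega(w_t)$.*

(ii) *For $\rho\in\mathrm P$, $\;C^{-1}w_t\le\varsigma_t\le d_t\le\Phi w_t$. Moreover, $d_n/\varsigma_j\le C(n/j)^{1/2}$ for $1\le j\le n$.*

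*Proof.* (i) For $l<t$,
$$
\mathbb Ez_{t,l}z_t=\rho^lw_{t-l}^2\ge\rho^{2l}w_{t-l}^2\ge w_t^2-l .
$$
For $l\ge t$, $\mathbb Ez_{t,l}z_t=0\ge w_t^2-l$. Hence $\|z_{t,l}-z_t\|_2\le\min\{2w_t,(2l)^{1/2}\}$. Summing against $|\phi_l|$ gives the first bound, and with it the second. For the third, apply to $x_t-\phi z_t$ the $L^2$ contraction $I-\mathbb E_0$, which fixes $z_t$.

(ii) Only the first inequality in the chain needs proof. Choose $w_*>\delta^{-1/2}$ such that $\omega(w)\le|\phi|w/2$ for $w\ge w_*$. If $w_t\le w_*$, then $\varsigma_t\ge|\phi_0|\ge|\phi_0|w_t/w_*$. If $w_t>w_*$, then $\rho\ge0$, because $w_t^2\le1/\delta$ for negative $\rho$. In that case (i) gives $\varsigma_t\ge|\phi|w_t/2$.

Finally, $\rho^{2k}$ is nonincreasing in $k$, so $w_n^2/n\le w_j^2/j$. ∎

By (B.1) and the two lemmas, the conditional density of $X_t$ given $\mathcal F_s$ is at most $Cd_n/\varsigma_{t-s}$. Thus, for all $\rho\in\mathrm P$,
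$$
\mathbb E_s|g(X_t)|\le C\Big(\frac n{t-s}\Big)^{1/2}\|g\|_1,\qquad0\le s<t\le n.\tag{B.2}
$$

### B.2 Proof of Proposition 3.1

Put $D_t:=g(X_t)-\mathbf 1\{t>q\}\,\mathbb E_{t-q}g(X_t)$, and let $1\le s<t\le n$. If $t-s\ge q$, then $\mathbb E_sD_t=0$, so $\mathbb ED_sD_t=0$. If $t-s<q$, then (B.2) gives
$$
|\mathbb E_sD_t|\le C\Big(\frac n{t-s}\Big)^{1/2}\|g\|_1,\qquad\mathbb E|D_s|\le C\Big(\frac ns\Big)^{1/2}\|g\|_1 .
$$
Also $\mathbb ED_t^2\le\mathbb Eg^2(X_t)\le C(n/t)^{1/2}\|g\|_2^2$, by (B.2) applied to $g^2$. Therefore
$$
\mathbb E\Big(\sum_{t=1}^kD_t\Big)^2\le C\sum_{s=1}^n\Big(\frac ns\Big)^{1/2}\bigg[\|g\|_2^2+\|g\|_1^2\sum_{j=1}^{q}\Big(\frac nj\Big)^{1/2}\bigg]\le Cn\big[\|g\|_2^2+(nq)^{1/2}\|g\|_1^2\big].
$$
Divide by $n^2$. ∎

### B.3 Proof of Theorem 3.1

We use the standard approximation theorem (Billingsley, 1999, Thm 3.2). Suppose that $U_{n,\eta}\rightsquigarrow U_\eta$ for each $\eta>0$, and that $U_\eta\rightsquigarrow U$ as $\eta\to0$. If the distance between $U_n$ and $U_{n,\eta}$ vanishes in probability as $n\to\infty$ and then $\eta\to0$, then $U_n\rightsquigarrow U$.

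Put $b_n:=h_n/d_n$, so that $b_n\to0$, $nb_n\to\infty$ and
$$
L_n(r,a_n)=\frac1n\sum_{t=1}^{\lfloor nr\rfloor}f_{b_n}(X_t-a_n).
$$
By (B.2), $\mathbb E|L_n(r,a_n)|\le C\|f\|_1$. As $L_n$ is linear in $f$, the approximation theorem allows us to assume $f\in L^1\cap L^2$.

Fix $\eta\in(0,1)$ and let $q:=\lceil\eta n\rceil$. For $q\le t\le n$, let $Y_t:=\mathbb E_{t-q}X_t$. By (B.1), $X_t-Y_t$ is independent of $\mathcal F_{t-q}$ and is distributed as $Z_n:=X_n-Y_n$. By Lemma B.2(ii), $\|Z_n\|_2\ge\eta^{1/2}/C$. We check below that $Z_n$ converges weakly in each case. By Lemma B.1, its density $p_n$ then converges uniformly to a bounded, uniformly continuous density $p$. Hence
$$
\mathbb E_{t-q}f_{b_n}(X_t-a_n)=\int f(u)\,p_n(a_n+b_nu-Y_t)\,du=p(a-Y_t)\int f+o(1),
$$
where, by dominated convergence, the error is uniform over all values of $Y_t$.

Apply Proposition 3.1 to $g=f_{b_n}(\cdot-a_n)$, for which $\|g\|_1=\|f\|_1$ and $\|g\|_2^2/n=\|f\|_2^2/(nb_n)\to0$. This yields
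$$
\limsup_{n\to\infty}\Big\|L_n(r,a_n)-A_n(r,a)\int f\Big\|_2\le C\eta^{1/4}\|f\|_1,\qquad A_n(r,a):=\frac1n\sum_{t=q+1}^{\lfloor nr\rfloor}p(a-Y_t).\tag{B.3}
$$
It remains to identify $p$, and to show that $A_n$ tends to $\mu$ as $n\to\infty$ and then $\eta\to0$.

**$\{\rho_n\}$ stationary or mildly integrated.** Here $|\rho_n|^{q-l}\to0$ for each fixed $l$. Since $\|\mathbb E_{t-q}z_{t,l}\|_2\le|\rho_n|^{(q-l)^+}w_n$ and $w_n\le Cd_n$, dominated convergence gives
$$
\max_{q\le t\le n}\|Y_t\|_2\le C\sum_l|\phi_l|\,|\rho_n|^{(q-l)^+}\to0.\tag{B.4}
$$

In the stationary case, $x_n$ is distributed as $\sum_{k<n}\rho_n^kv_{-k}$, which converges in $L^2$ to $\sum_{k\ge0}\rho^kv_{-k}$. Thus $d_n\to\sigma_\rho$, and by (B.4), $Z_n$ converges weakly with $p(a)=\sigma_\rho\nu_\rho(\sigma_\rho a)$.

In the mildly integrated case, $d_n\ge w_n/C\to\infty$. The coefficients of $Z_n$ are at most $\Phi/d_n\to0$ in modulus, and $\operatorname{var}Z_n=1-\mathbb EY_n^2\to1$. Lindeberg's theorem gives $p=\varphi$.

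In both cases (B.4) implies that $A_n(r,a)\to(r-\eta)^+p(a)$ in probability. This tends to $\mu(r,a)$ as $\eta\to0$.

**$\{\rho_n\}$ local to unity.** Here $w_n^2/n\to\kappa^2$ and $w_q^2/w_n^2\to\tau^2:=\kappa^{-2}\int_0^\eta e^{2cs}ds$. By Lemma B.2(i), $d_n\sim|\phi|w_n$ and $\varsigma_q\sim|\phi|w_q$. Lindeberg's theorem now gives $p=\varphi_\tau$, the $N[0,\tau^2]$ density.

Let $J_n(s):=\phi z_{\lfloor ns\rfloor}/d_n$. With $S_t:=\sum_{s=1}^t\varepsilon_s$, summation by parts gives
$$
z_t=S_t+(\rho_n-1)\sum_{s=1}^{t-1}\rho_n^{t-1-s}S_s .
$$
So $(W_n,J_n)\rightsquigarrow(W,J_c)$ by the continuous mapping theorem, as in Phillips (1987). Since $\mathbb E_{t-q}z_t=\rho_n^qz_{t-q}$, Lemma B.2(i) gives
$$
\max_{q\le t\le n}\big\|Y_t-\rho_n^q\phi z_{t-q}/d_n\big\|_2\le\omega(w_n)/d_n\to0 .
$$
Now $\rho_n^q\to e^{c\eta}$, and $\varphi_\tau$ is bounded and Lipschitz. Hence, jointly with $W_n$ and over finitely many $(r,a)$,
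$$
A_n(r,a)=\int_0^{(r-\eta)^+}\varphi_\tau\big(a-e^{c\eta}J_n(s)\big)\,ds+o_p(1)\rightsquigarrow\int_0^{(r-\eta)^+}\varphi_\tau\big(a-e^{c\eta}J_c(s)\big)\,ds .
$$
By the occupation formula, the limit equals
$$
e^{-c\eta}\int\varphi(u)\,\mathcal L_c\big((r-\eta)^+,\,e^{-c\eta}(a-\tau u)\big)\,du .
$$
As $\eta\to0$ we have $\tau\to0$. The last display then converges almost surely to $\mathcal L_c(r,a)$, because $\mathcal L_c$ is bounded and continuous.

In all three cases, (B.3) and the approximation theorem complete the proof. ∎
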